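# A short proof of Araujo's theorem for flows, without the Pujals–Sambarino theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a closed Riemannian 3-manifold with volume $m$. Let $\mathcal X$ be the space of nowhere vanishing $C^1$ vector fields on $M$, with the $C^1$ topology. Flows are written $\phi_t$.

A *sink* is a hyperbolic attracting periodic orbit. An *attractor* is a compact transitive set $A=\bigcap_{t\ge0}\phi_t(U)$, where $U$ is a neighbourhood of $A$. The *basin* of a set $A$ is $\{x:\omega(x)\subset A\}$.

**Theorem** (Arbieto–Morales–Santiago [AMS]). *A generic $X\in\mathcal X$ has either infinitely many sinks, or finitely many hyperbolic attractors whose basins cover $m$-almost all of $M$.*

### Previous proofs

The statement for surface diffeomorphisms is due to Araujo [A]. Potrie [Po1] points out that its proof seems to have a gap, which the techniques of Pujals and Sambarino [PS] overcome. Using [PS], he gave a short proof of the version with open and dense basins [Po2, §3.1]. Santiago [San] treats the full-measure version.

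For flows, [AMS] rests on Theorem B of Arroyo and Rodriguez Hertz [ARH], which extends the Pujals–Sambarino theorem on dominated splittings. The later extensions to flows with singularities [ARS, Mo] use both that theorem and the lemmas of [AMS]. Every complete proof I know depends on this long theory.

### What is new

1. **The theorems of [PS] and [ARH] are not used.** A direct volume argument replaces them (Section 5). The flow carries a gap beside an unstable leaf to disjoint boxes, whose volumes are proportional to the derivative we want to be small. No Markov boxes, centre manifolds of class $C^2$, or analysis of invariant tori are needed.
2. **Domination comes from a trace computation** (Section 3), which replaces Section 7 of [AMS].
3. **The measure theory is shorter.** It reduces to Fatou's lemma and one semicontinuous function (Section 4).

The outer scheme, through dissipative saddles, is that of [A, AMS]. Deriving domination from the absence of new sinks is Mañé's idea [Ma]. The passage to a minimal non-hyperbolic set is taken from [PS]. Controlling distortion from a gap goes back to Denjoy, Schwartz [Sc] and Sacksteder [Sac]. No lemma of [AMS] is assumed.

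## 2. Standard tools

Let $P_t$ be the linear Poincaré flow, that is, the action of $D\phi_t$ on $TM/\mathbb RX\cong X^\perp$. Call a compact invariant set *partially hyperbolic* if over it this bundle splits into continuous invariant line bundles $E\oplus F$ with
$$\|P_t|F_x\|\ge c\,e^{\chi t}\max(1,\|P_t|E_x\|)\qquad(t\ge0)$$
for some $c,\chi>0$. If moreover $E$ is uniformly contracted, the set is hyperbolic. Both properties pass to nearby invariant sets of nearby fields.

A continuous invariant line bundle is uniformly contracted if and only if its exponent is negative for every ergodic measure. Equivalently, each point has a time $t>0$ at which the bundle is contracted.

We use textbook hyperbolic theory: the Kupka–Smale and Birkhoff–Smale theorems, and the fact that a hyperbolic homoclinic class is a basic set, stable under perturbation. The homoclinic class $H(p)$ includes the saddle orbit $p$. We also use that semicontinuous maps are continuous at generic points, and the following five results.

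**(T1) Franks' lemma** [BGV, Appendix A]. Choose the time unit so that all periods of fields near $X$ exceed $1$. For each neighbourhood $\mathcal U$ of $X$ there is $\epsilon>0$ with the following property for all $Y$ near $X$. Cut a periodic orbit of $Y$ into arcs with durations in $[1,2]$. Any $\epsilon$-perturbation of the linear Poincaré maps of these arcs is realized by a field in $\mathcal U$. This field equals $Y$ on the orbit and outside any prescribed neighbourhood of it.

**(T2) Ergodic closing lemma** [Ma; W, Theorem 3.9]. Every ergodic measure of $X$ is a weak limit of periodic measures of fields $X_j\to X$. For generic $X$ one can take $X_j=X$ (see [YZ, Corollary 3.9]).

**(T3) Neutrality** [CMP]. For generic $X$, each homoclinic class $H$ is the intersection of two compact invariant sets, one Lyapunov stable for $X$ and the other for $-X$. Consequently, if $\omega(x)$ meets $H$, then $\omega(x)$ lies in the first set and $x$ lies in the second, so $\omega(x)\subset H$.

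**(T4) Bowen–Ruelle** [BR, Theorem 5.6]. For a $C^2$ flow, a basic set that is not an attractor has a basin of volume zero.

**(T5) Invariant manifolds** [HPS]. Through each point of a partially hyperbolic set passes a strong unstable curve $W^{uu}(x)$, tangent to $F$ modulo $X$. These curves form an invariant family and are uniformly contracted in backward time. Any two are equal or disjoint. Their local pieces vary continuously in the $C^1$ topology with the point and the field. For a fixed smooth field they vary continuously in the $C^2$ topology.

Given $\delta>0$, the points with $\|P_t|E_x\|\le e^{-\delta t}$ for all $t\ge0$ have stable manifolds of uniform size (see also [GY, §2]). So two saddles through sufficiently close such points are homoclinically related.

## 3. Domination from a trace

**Lemma 1.** *Suppose the number of sinks is finite and constant near $X$. Then there is $\delta>0$ with the following properties.*

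*(a) Every periodic orbit of $X$ other than a sink has top Lyapunov exponent at least $2\delta$.*

*(b) Call such an orbit* dissipative *if the mean of $\operatorname{div}X$ on it is less than $\delta$. Dissipative orbits are saddles with stable exponent less than $-\delta$. Their splittings extend to a dominated splitting $E\oplus F$ over the closure $\Lambda$ of their union.*

*Proof.* Take a point $x$ on a non-sink orbit of period $T>1$. Starting at $x$, cut the orbit into $n=\lfloor T\rfloor$ arcs of duration $h=T/n$, with linear Poincaré maps $A_1,\dots,A_n$.

No small perturbation supported near this orbit can turn it into a sink. Apply (T1) to the maps $e^{-2\delta h}G_jA_j$. We get $\delta,\theta\in(0,1)$, independent of the orbit, such that
$$\text{spectral radius of }G_nA_n\cdots G_1A_1\ \ge\ e^{2\delta T}\quad\text{whenever all }\|G_j-I\|\le\theta. \tag{1}$$
This gives (a).

Now let the orbit be dissipative. By Liouville's formula, $A=A_n\cdots A_1$ has $|\det A|<e^{\delta T}$. So its eigenvalues are real, with $|\sigma|\ge e^{2\delta T}$ and $|\lambda|<e^{-\delta T}$. Let $F$ and $E$ be the corresponding eigenlines.

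If every $G_j$ has determinant $1$, then *the product in (1) has nonzero trace*. Otherwise its spectral radius would be $|\det A|^{1/2}$. We use this twice.

First, let $\gamma$ be the angle between $E$ and $F$ at $x$. The map $A$ followed by a rotation of angle $t$ has trace
$$(\sigma+\lambda)\cos t\pm(\sigma-\lambda)\cot\gamma\,\sin t.$$
This is nonzero for $|t|\le\theta$, and $|\lambda/\sigma|<e^{-3\delta}$. Hence $\gamma$ is uniformly bounded below.

Second, let $e\in E$ and $f\in F$ denote unit vectors. At the end of the $j$-th arc insert the shear $e\mapsto e$, $f\mapsto f+t_je$. At the very end insert also $e\mapsto e+tf$, $f\mapsto f$. By the angle bound, these are allowed in (1) whenever $|t_j|,|t|\le\kappa$, for a uniform $\kappa>0$.

Let $r_k$ be the ratio $\|P_{kh}|E\|/\|P_{kh}|F\|$ along the orbit segment of duration $kh$ ending at $x$. The perturbed product acts by
$$e\mapsto\lambda(e+tf),\qquad f\mapsto\sigma\big(f+b(e+tf)\big),\qquad b=\sum_{j=1}^n\pm t_jr_{n-j}.$$
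Its trace is $\lambda+\sigma(1+tb)$. Since this never vanishes, $\kappa^2\sum_{k<n}r_k<2$.

Also $r_{k+n}\le e^{-3\delta}r_k$, so $\sum_{k\ge0}r_k$ is uniformly bounded. Thus every point of a dissipative orbit has $r_k\le\frac12$ for some uniformly bounded $k$. Concatenating such segments gives uniform exponential decay of the ratio. This is domination, and with the angle bound it extends to the closure. ∎

## 4. Proof of the Theorem

We need the following proposition. It is a known consequence of [ARH] (see [BGY, Lemma 3.1]); Sections 5 and 6 prove it directly.

**Proposition 2.** *For generic $X\in\mathcal X$, every partially hyperbolic homoclinic class is hyperbolic.*

Let $V$ range over the finite unions of closed balls from a countable base of $M$. Put
$$v_V(Y)=m\{x:\phi^Y_t(x)\in V\text{ for all }t\ge0\}.$$
The condition on $(Y,x)$ is closed, so $v_V$ is upper semicontinuous. The number of sinks is lower semicontinuous.

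Take $X$ generic: a continuity point of all these functions, satisfying (T2), (T3) and Proposition 2. Assume that $X$ has finitely many sinks. Their number is then constant near $X$, and Lemma 1 provides $\delta$ and $\Lambda$.

**Step 1: $\Lambda$ is partially hyperbolic.** An ergodic measure $\mu$ on $\Lambda$ is a limit of periodic measures $\mu_j$. For large $j$ these are not sinks, since the finitely many sinks are disjoint from $\Lambda$. By Lemma 1(a) and subadditivity,
$$\int\log\|P_t\|\,d\mu_j\ge2\delta t\qquad(t>0).$$
The same inequality follows for $\mu$. So its top exponent, which is the exponent of $F$, is at least $2\delta$. Hence $F$ is uniformly expanded.

**Step 2: $\Lambda$ is a finite union of hyperbolic homoclinic classes.** On a dissipative orbit, $e^{\delta t}\|P_t|E_x\|$ tends to $0$, so it attains its maximum on $[0,\infty)$ at some $t_0$. At the point $\phi_{t_0}(x)$ we have $\|P_t|E\|\le e^{-\delta t}$ for all $t\ge0$. By (T5) and compactness, the dissipative orbits have only finitely many homoclinic classes.

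Each such class $H(p)$ lies in $\Lambda$. Indeed, a transverse homoclinic point of $p$ is a limit of saddles that spend almost all their time near $p$, and these are dissipative. So $\Lambda$ is the union of these classes, and Proposition 2 makes them hyperbolic.

**Step 3: almost every point is attracted to a sink or to one of these classes.** We have $\int|\det D\phi_n|\,dm=m(M)$. By Fatou's lemma, almost every $x$ satisfies
$$\liminf_n|\det D\phi_n(x)|<\infty.$$
By Liouville's formula, some limit of the empirical measures of $x$ gives $\operatorname{div}X$ a nonpositive integral. So does some ergodic measure $\mu$ on $\omega(x)$.

The periodic orbits approximating $\mu$ in (T2) are eventually sinks or dissipative. Hence $\omega(x)$ meets a sink or $\Lambda$, and (T3) finishes the step.

**Step 4: a class that is not an attractor has a null basin.** Let $H(p)$ be one of our classes, not an attractor. Then $W^u(p)\not\subset H(p)$. Choose a small isolating neighbourhood $V$ in our countable family that misses a point of $W^u(p)$.

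For $Y$ near $X$, the maximal invariant set in $V$ is a basic set. It contains the continuation $p_Y$ but not $W^u(p_Y)$, so it is not an attractor. By (T4), $v_V(Y)=0$ when $Y$ is $C^2$. By continuity, $v_V(X)=0$. The basin of $H(p)$ is covered by countably many backward images of this null set.

Thus the sinks and the attractors among our finitely many classes attract almost every point. ∎

## 5. The volume argument

A *repeller* is a compact invariant set with a neighbourhood that converges to it uniformly in backward time. It may be all of $M$.

**Proposition 3.** *Let $Y\in\mathcal X$ be smooth, with all periodic orbits hyperbolic. Suppose $E$ is not uniformly contracted on some partially hyperbolic set. Then that set contains a repeller which is the support of an ergodic measure with nonnegative $E$-exponent.*

*Proof.* Write
$$a_t(y)=\|P_t|E_y\|,\qquad y_n=\phi_n(y),\qquad S_n(y)=\sum_{k=0}^na_k(y).$$

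### Step 1: a minimal set

The bundle $E$ fails to be uniformly contracted on a compact invariant subset exactly when that subset meets the compact set
$$G=\{y:a_t(y)\ge1\text{ for all }t\ge0\}.$$
By Zorn's lemma there is a minimal such subset $\Gamma$. Pick $y_*\in\Gamma\cap G$. Its empirical measures yield an ergodic measure $\mu$ on $\omega(y_*)$ with nonnegative $E$-exponent. By minimality,
$$\Gamma=\operatorname{supp}\mu=\omega(y_*).$$

Suppose for a contradiction that $\Gamma$ is not a repeller. Then it is not a source, so by minimality all its periodic orbits are saddles and are proper subsets.

We will find a nonempty open subset of $\Gamma$ on which $\sum_n a_n<\infty$. This is absurd: the orbit of $y_*$ enters that subset at some time $\tau\ge0$, while $a_n(\phi_\tau y_*)\ge1/a_\tau(y_*)$ for all $n\ge0$.

### Step 2: distortion

Rescale time so that $\phi_{-t}$ contracts strong unstable arcs by a factor $\frac14$ for all $t\ge\frac12$.

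Through each $x\in\Gamma$ take a small disc $D_x$ transverse to the flow, with coordinates $(s,u)$ centred at $x$. We require that the axis $s=0$ be $W^{uu}_{\rm loc}(x)$, parametrized by arclength, and that $\partial_s$ at $x$ be a unit vector of $E_x$. Up to the signs of $s$ and $u$, these charts can be chosen to vary continuously in the $C^2$ topology. Along an orbit we transport the sign of $s$ by $P_1$.

Let $[s,u,t]_x$ be the image under $\phi_t$ of the point $(s,u)\in D_x$. Constants in $O(\cdot)$ depend only on $Y$ and these charts.

The holonomy from $D_{x_1}$ to $D_x$ preserves the axis, takes time exactly $-1$ on it, and has diagonal derivative at the origin. So for small $s',u'$, Taylor's formula gives $\phi_{-1}[s',u',t']_{x_1}=[s,u,t]_x$ with
$$s=\frac{s'}{a_1(x)}\,e^{O(|s'|+|u'|)},\qquad |u|\le\frac{|s'|+|u'|}2,\qquad t=t'+O(|s'|). \tag{2}$$

**Distortion estimate.** *Let $\varepsilon$ be small and $y\in\Gamma$, and write $a_k=a_k(y)$. If $|\rho|S_n(y)\le\varepsilon/2$ and $|u|\le\varepsilon$, then for $0\le k\le n$,*
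$$\phi_{k-n}[\rho a_n,u,t]_{y_n}=[c_k\rho a_k,\,u_k,\,t+O(\varepsilon)]_{y_k},\qquad \tfrac12\le c_k\le2,\quad|u_k|\le\varepsilon. \tag{3}$$

To prove this, use downward induction on $k$, and put $s_i=c_i\rho a_i$. If (3) holds for all indices above $k$, then $\sum_{i>k}|s_i|\le\varepsilon$. The middle inequality of (2) gives $|u_k|\le\varepsilon$. Summing that inequality gives
$$\sum_{i>k}|u_i|\le2|u|+\sum_{i>k}|s_i|\le3\varepsilon.$$
The other two formulas of (2) now give $c_k=e^{O(\varepsilon)}$ and a total time error $O(\varepsilon)$. This completes the induction.

### Step 3: the last term of $S_n$ is negligible

We claim that there are numbers $\eta_n\to0$ such that
$$a_n(y)\le\eta_nS_n(y)\qquad\text{for all }y\in\Gamma. \tag{4}$$
Note that $S_n(y)/a_n(y)=\sum_{j=0}^na_{-j}(y_n)$. By Dini's theorem it suffices to show that $\sum_{j\ge0}a_{-j}(z)=\infty$ for every $z\in\Gamma$.

Suppose this sum has a finite value $\Sigma$. Then (3) applies, for all backward times, to the rectangle
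$$Q=\{|s|\le\varepsilon/(2\Sigma),\ |u|\le\varepsilon\}\subset D_z.$$
Its holonomy images $Q_j\subset D_{z_{-j}}$ have $s$-coordinates $O(a_{-j}(z))$, which tend to $0$. By (2), their $u$-coordinates also tend uniformly to $0$.

The orbit of $y_*$ crosses the half-size rectangle $\frac12Q$ at times with arbitrarily large difference $T$. The backward holonomy along such a segment is $Q\to Q_{\lfloor T\rfloor}$ followed by a holonomy of bounded duration. For large $T$ it therefore maps $Q$ into $Q$.

Brouwer's theorem gives a periodic orbit through $Q$. Since $\operatorname{diam}Q_j\to0$, all of $Q$ is backward asymptotic to it. So it is a source, and it equals $\alpha(z)\subset\Gamma$. This contradicts Step 1 and proves (4).

### Step 4: a boundary point

Call $o\in\Gamma$ a *boundary point* if, near $o$, the set $\Gamma$ lies on one closed side of the local surface $\{[0,u,t]_o\}$. We show that a nonperiodic boundary point exists.

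First, *either $\Gamma$ contains no strong unstable arc, or it contains all its strong unstable curves.* Suppose it contains an arc. The compact invariant set
$$\Gamma'=\{x\in\Gamma:W^{uu}(x)\subset\Gamma\}$$
contains the $\omega$-limit set of an interior point of that arc. If $\Gamma'\ne\Gamma$, then $\Gamma'$ is hyperbolic by minimality. As it contains its unstable manifolds, it attracts a neighbourhood of itself. This contradicts $\omega(y_*)=\Gamma$.

Now fix $x\in\Gamma$ and a small rectangle $Q=[-s_0,s_0]\times[u_-,u_+]$ around $x$ in $D_x$. If $\Gamma$ contains no strong unstable arc, choose $u_\pm$ and then $s_0$ so that the sides $u=u_\pm$ miss $\Gamma$.

For $z\in\Gamma\cap Q$, project $W^{uu}_{\rm loc}(z)$ along the flow to $D_x$. This gives a graph $s=g_z(u)$ over $[u_-,u_+]$. The graphs vary continuously with $z$, and any two are equal or disjoint. In both cases of the dichotomy, every graph with $g_z(0)$ close enough to $0$ meets $\Gamma\cap\operatorname{int}Q$.

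Consider the compact set $J=\{g_z(0):z\in\Gamma\cap Q\}$, which contains $0$. If $J$ is a neighbourhood of $0$, the graphs fill a neighbourhood of $x$ in $D_x$. If this held for every $x$, the local strong unstable curves would fill a neighbourhood of $\Gamma$, making $\Gamma$ a repeller.

So for some $x$, a component of $\mathbb R\setminus J$ has an endpoint as close to $0$ as we wish. A point $o\in\Gamma\cap\operatorname{int}Q$ on the corresponding graph is a boundary point.

If $o$ is periodic, its orbit is a saddle properly contained in $\omega(y_*)$. Then $\Gamma$ contains points of $W^{uu}_{\rm loc}(o)\setminus\{o\}$ arbitrarily near $o$. These are nonperiodic boundary points. So we may assume that $o$ is not periodic.

Let $B=\{[s,u,t]_o:|s|,|u|,|t|<\beta\}$, and let $L\subset B$ be the surface $s=0$. For small $\beta$ and a suitable sign of $s$,
$$\Gamma\cap B\subset\{s\le0\},\qquad o_k\notin L\ \text{ for all }k\ge1. \tag{5}$$
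For the second assertion, suppose $o_k\in L$. Then $\phi_t(o)$ lies within distance $\beta$ of $o$ along $W^{uu}(o)$, for some $t\ge\frac12$. The contraction $\phi_{-t}$ of this curve has a fixed point within distance $\beta$ of $o$. But a strong unstable curve carries at most one periodic point, and that point is not $o$. So this is impossible for small $\beta$.

### Step 5: disjoint boxes

Let $\frac12B$ be the half-size box, and put $B^+=\frac12B\cap\{s>0\}$. Fix $\varepsilon$ much smaller than $\beta$.

The surface $L$ is made of strong unstable arcs, so a strong unstable arc in $B$ that meets $L$ lies in $L$. With (5), this shows:
$$\text{no strong unstable arc of length }O(\varepsilon)\text{ joins }\Gamma\text{ to }B^+. \tag{6}$$
In particular, $B^+$ is disjoint from the compact, backward invariant set
$$W=\{[0,u,t]_x:\ x\in\Gamma,\ |u|\le\varepsilon,\ t\le1\}.$$

Take a small $r>0$. Then take $y\in\Gamma$ close to $o$, with closeness depending on $r$, and orient $D_y$ like $D_o$. Call $n\ge0$ *admissible* if $rS_n(y)\le\varepsilon/8$. For admissible $n$ define
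$$R_n=\{[s,u,t]_{y_n}:\ ra_n(y)\le s\le2ra_n(y),\ |u|,|t|\le\varepsilon\}.$$
Let $C=\max_\Gamma a_1$. By (4), these boxes are uniformly thin:
$$ra_n(y)\le w(r):=\sup_{j\ge0}\min(rC^j,\varepsilon\eta_j),\qquad w(r)\to0\ \text{ as }r\to0.$$

*The boxes miss $W$.* By (3), there is a constant $K=O(1)$ such that, for $y$ close to $o$,
$$\phi_{-n}(R_n)\subset Z:=\{[s,u,t]_o:\ r/4\le s\le8r,\ |u|,|t|\le K\varepsilon\}\subset B^+.$$
Since $W$ is backward invariant and misses $B^+$, it misses $R_n$.

*The boxes are pairwise disjoint.* Suppose $R_n$ meets $R_{n+k}$, with $k\ge1$. Apply $\phi_{-n}$ to a common point. By (3) we obtain an admissible $k\ge1$ and a point
$$[s,u,t]_{y_k}\in Z,\qquad 0\le s\le4ra_k(y),\quad|u|\le\varepsilon,\quad|t|\le K\varepsilon. \tag{7}$$
By (4), this point is within $O(\eta_k)$ of $W$. The compact set $Z$ is at positive distance from $W$, so $k$ is bounded in terms of $r$. Hence, if (7) has solutions for $y$ arbitrarily close to $o$, it has one for $y=o$. It remains to exclude that case.

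The curve $\xi\mapsto[\xi,u,t]_{o_k}$, $0\le\xi\le s$, runs from $W$ to $Z$. It has length $O(w(r))$, so for small $r$ it lies in $\frac12B$. It starts outside $B^+$ and ends in $B^+$. It therefore meets $L$ at a point
$$v=[\xi,u,t]_{o_k}=[0,u',t']_o,\qquad u',t'=O(\varepsilon).$$

- If $\xi=0$, the strong unstable arc from $v$ to $\phi_t(o_k)$ lies in $L$. Then $o_k\in L$, contradicting (5).
- If $\xi>0$, then (3) with $\rho=\xi/a_k(o)\le4r$ gives $\phi_{-k}(v)\in B^+$. But $v$, and hence $\phi_{-k}(v)$, is joined to the orbit of $o$ by a strong unstable arc of length $O(\varepsilon)$. This contradicts (6).

So the boxes are disjoint.

### Step 6: adding the volumes

We have $m(R_n)\ge c\,\varepsilon^2ra_n(y)$ for a uniform $c>0$. All the boxes lie in the $O(w(r))$-neighbourhood $U_r$ of $W$, and they miss $W$. Thus every admissible $N$ satisfies
$$c\,\varepsilon^2\,rS_N(y)\le m(U_r\setminus W).$$
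Because $W$ is compact, the right side tends to $0$ with $r$. Fix $r\le\varepsilon/8$ so small that this inequality forces $(1+C)\,rS_N(y)\le\varepsilon/8$.

The index $0$ is admissible. Since $S_{N+1}\le(1+C)S_N$, if $N$ is admissible then so is $N+1$. Hence $\sum_na_n(y)\le\varepsilon/(8r)$ for all $y\in\Gamma$ near $o$. This is the contradiction announced in Step 1. ∎

## 6. Proof of Proposition 2

Countably many continuous families of saddles $p_Y$, each defined on an open set of fields, account for all saddles of all fields. So it suffices to treat one family.

Let $H^*(Y)$ be the set of limits of points of $H(p_{Y_j})$, over all sequences $Y_j\to Y$. It is compact, invariant, and upper semicontinuous in $Y$. Since $H(p_Y)$ is lower semicontinuous, $H^*(Y)=H(p_Y)$ for generic $Y$.

Let $\mathcal P$ be the set of fields for which $H^*(Y)$ is partially hyperbolic. Let $\mathcal H\subset\mathcal P$ be the subset where $E$ is also uniformly contracted. Both sets are open, so it suffices to show that $\mathcal H$ is dense in $\mathcal P$. Smooth Kupka–Smale fields are dense, so we need only approximate each such field $Y\in\mathcal P\setminus\mathcal H$ by fields in $\mathcal H$.

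Proposition 3 gives a repeller $\Gamma=\operatorname{supp}\mu\subset H^*(Y)$. For fields close to $Y$, backward orbits that start close to $\Gamma$ stay in any prescribed neighbourhood of $\Gamma$. Applying this to homoclinic points of $p_{Y_j}$ shows that $p_Y\subset\Gamma$. As $\Gamma$ is a repeller, $W^s(p_Y)\subset\Gamma$. The set $\Gamma$ is transitive and contains a saddle, so it contains no source. Therefore:

$(*)$ *For every smooth Kupka–Smale $Y\in\mathcal P\setminus\mathcal H$, the manifold $W^s(p_Y)$ meets the unstable set of no source.*

By (T2), $\mu$ is a limit of measures on periodic orbits $q_j$ of fields $Y_j\to Y$. These orbits contain points $x_j$ converging to a point $x\in p_Y$. Since $\Gamma$ is a repeller, they lie in arbitrarily small neighbourhoods of $\Gamma$. So they are uniformly partially hyperbolic, and their $E$-exponents converge to that of $\mu$, which is nonnegative. Using (T1) to multiply their linear Poincaré maps by scalars tending to $1$, we may assume that the $q_j$ are sources.

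The curves $W^{uu}_{\rm loc}(x_j)$ converge to $W^{uu}_{\rm loc}(x)$, which crosses $W^s_{\rm loc}(p_Y)$ transversally. So for large $j$, the manifold $W^s(p_{Y_j})$ meets the unstable set of the source $q_j$.

This last property is open. By $(*)$, all smooth Kupka–Smale fields close enough to $Y_j$ belong to $\mathcal H$. Hence $Y\in\overline{\mathcal H}$. This proves Proposition 2 and completes the proof of the Theorem. ∎

## References

- [A] A. Araujo, *Existência de atratores hiperbólicos para difeomorfismos de superfícies*, thesis, IMPA, 1987.
- [AMS] A. Arbieto, C. A. Morales, B. Santiago, On Araujo's theorem for flows, *J. Dyn. Control Syst.* 22 (2016), 55–69; arXiv:1307.5796.
- [ARS] A. Arbieto, A. Rojas, B. Santiago, Existence of attractors, homoclinic tangencies and singular hyperbolicity for flows, arXiv:1308.1734.
- [ARH] A. Arroyo, F. Rodriguez Hertz, Homoclinic bifurcations and uniform hyperbolicity for three-dimensional flows, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 20 (2003), 805–841.
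- [BGY] C. Bonatti, S. Gan, D. Yang, Dominated chain recurrent class with singularities, *Ann. Sc. Norm. Super. Pisa* 14 (2015), 83–99.
- [BGV] C. Bonatti, N. Gourmelon, T. Vivier, Perturbations of the derivative along periodic orbits, *Ergodic Theory Dynam. Systems* 26 (2006), 1307–1337.
- [BR] R. Bowen, D. Ruelle, The ergodic theory of Axiom A flows, *Invent. Math.* 29 (1975), 181–202.
- [CMP] C. M. Carballo, C. A. Morales, M. J. Pacifico, Homoclinic classes for generic $C^1$ vector fields, *Ergodic Theory Dynam. Systems* 23 (2003), 403–415.
- [GY] S. Gan, D. Yang, Morse–Smale systems and horseshoes for three dimensional singular flows, arXiv:1302.0946.
- [HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.
- [Ma] R. Mañé, An ergodic closing lemma, *Ann. of Math.* 116 (1982), 503–540.
- [Mo] C. A. Morales, Existence of attractors for three-dimensional flows, arXiv:1405.5069.
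- [Po1] R. Potrie, Non existence of attractors and dynamics around some wild homoclinic classes, arXiv:1003.2280.
- [Po2] R. Potrie, *Partial hyperbolicity and attracting regions in 3-dimensional manifolds*, thesis, arXiv:1207.1822.
- [PS] E. Pujals, M. Sambarino, Homoclinic tangencies and hyperbolicity for surface diffeomorphisms, *Ann. of Math.* 151 (2000), 961–1023.
- [Sac] R. Sacksteder, Foliations and pseudogroups, *Amer. J. Math.* 87 (1965), 79–102.
- [San] B. Santiago, *Hiperbolicidade essencial em superfícies*, dissertation, UFRJ, 2011.
- [Sc] A. J. Schwartz, A generalization of a Poincaré–Bendixson theorem to closed two-dimensional manifolds, *Amer. J. Math.* 85 (1963), 453–458.
- [W] L. Wen, On the $C^1$ stability conjecture for flows, *J. Differential Equations* 129 (1996), 334–357.
- [YZ] D. Yang, J. Zhang, Ergodic optimization for some dynamical systems beyond uniform hyperbolicity, arXiv:2005.09315.
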